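# The Optimal Consistency–Robustness Trade-off for Cost-Driven Data Replication

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider online replication of a data object among servers, with a cost for storage per unit time and a cost for each transfer. Every request comes with a binary prediction of when the same server will next be requested. Zuo, Tang and Lee gave a $\frac{5+\alpha}{3}$-consistent and $(1+\frac1\alpha)$-robust algorithm, and showed that deterministic consistency is at least $\frac32$. We determine the deterministic trade-off exactly. The optimal consistency is $c^*\approx1.549976$, a root of $2c^3+c^2-7c+1$. For every robustness $R\ge2$ and any number $n\ge 2$ of servers, the best achievable consistency is
$$\max\Big\{c^*,\ 1+\frac{R}{2(R-1)^2}\Big\}.$$
If the robustness guarantee may include an additive term linear in $n$, then consistency $c^*$ and robustness $2$ can be achieved together.

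## 1 Introduction

A distributed storage system must repeatedly decide whether a data copy is worth keeping. Keeping it costs storage, and dropping it may force a later transfer. At one server this is a ski-rental decision. The decisions at different servers are coupled, because some server must hold the data at all times.

Veeravalli [2] modelled this trade-off for a network of servers, and Bar-Yehuda *et al.* [3] gave an online algorithm whose ratio is logarithmic in the normalized network diameter. For uniform costs, Wang *et al.* [4] gave an optimal offline algorithm and a $3$-competitive online one. The deterministic ratio was later reduced to $2$ [1], and a randomized algorithm achieves $1+\frac{\sqrt2}{2}$ [5]. Distinct storage rates are treated in [6].

A learning-augmented algorithm is measured by its ratio under correct predictions, the *consistency*, and its ratio under arbitrary predictions, the *robustness* [7, 8]. For ski rental the optimal trade-off is known [8, 9]. Zuo, Tang and Lee [1] brought predictions to the replication problem. Their algorithm is $\frac{5+\alpha}{3}$-consistent and $(1+\frac1\alpha)$-robust for $\alpha\in(0,1]$, and they proved a lower bound of $\frac32$ on deterministic consistency. We know of no later improvement of either bound.

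We show that neither bound is optimal. Let $c^*\approx1.549976$ be the root of $2c^3+c^2-7c+1$ in $(\frac32,\frac53)$.

**Theorem 1.** *For any number $n\ge2$ of servers, a deterministic $c$-consistent and $R$-robust algorithm exists if and only if*
$$R\ge2\qquad\text{and}\qquad c\ge\max\Big\{c^*,\ 1+\frac{R}{2(R-1)^2}\Big\}.$$

The optimal consistency is already reached at $R\approx2.511$.

| Robustness | 2 | 2.2 | 2.5 | 3 | $\to\infty$ |
|---|---|---|---|---|---|
| Consistency in [1] | 2 | 1.944 | 1.889 | 1.833 | 1.667 |
| Optimal consistency | 2 | 1.764 | 1.556 | 1.550 | 1.550 |

The paper makes four contributions.

1. We give an algorithm that attains every point of this trade-off (Sections 3–7).
2. We show that a variant is $c^*$-consistent and always costs at most twice the optimum plus $2n$ transfers (Section 8).
3. We raise the lower bound on consistency from $\frac32$ to $c^*$ (Section 9).
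4. We prove the matching lower bound on the rest of the curve (Section 10).

From [1] we take the holding periods $\lambda$ and $\alpha\lambda$, the rule of keeping the last copy, and the adversarial tactic of requesting a copy just after it is dropped. Switching policy at the first misprediction is also mentioned there. Our analysis uses the standard ideas of dual fitting and work functions [10, 11].

## 2 Problem Definition

We use the model of [1], scaled so that the transfer cost $\lambda$ is $1$. There are servers $s_1,\dots,s_n$. Each copy costs $1$ per unit time, and at least one copy must exist at all times. Initially only $s_1$ has a copy, and a dummy request $r_0$ arises there at time $0$. Further requests arise at distinct times, the last at time $T$. A request at a server without a copy requires a transfer.

Each request, including $r_0$, carries a prediction. The prediction *within* says that the same server will be requested again within one time unit. The prediction *beyond* says that it will not.

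A *gap* is the interval between consecutive requests at one server. For a gap of length $g$, put $\hat g=\min\{g,1\}$. A request other than $r_0$ is *short* if it ends a gap of length at most $1$, and *long* otherwise. In particular, the first request at a server other than $s_1$ is long.

The algorithm is not told when the sequence ends. Following the accounting of [1, Section 4.1], one copy is free after time $T$ and all others are paid for. Thus
$$\mathrm{ALG}=T+X,\qquad X=\#\text{transfers}+\int_0^\infty(\#\text{copies at time }t-1)\,dt .$$
An algorithm is *$c$-consistent* if $\mathrm{ALG}\le c\cdot\mathrm{OPT}$ whenever all predictions are correct. It is *$R$-robust* if $\mathrm{ALG}\le R\cdot\mathrm{OPT}$ on every input. We write $z^+=\max\{z,0\}$.

## 3 Algorithm Design

When all predictions are *beyond*, the algorithm of [1] leaves its last copy at the most recently requested server. This is costly if the previous holder has waited a long time, because that server can be requested at once without contradicting its prediction. Our algorithm therefore sometimes *guards* the old copy and lets the new one expire. It trusts the predictions until one is seen to be wrong, and then uses a fixed holding period.

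### 3.1 Parameters

Fix $c\in[c^*,2]$ and put
$$\beta=c-1,\qquad\gamma=2-c,\qquad\alpha=\beta-\gamma=2c-3 .$$
Let $\rho\ge1$ solve $(1+\alpha)\rho^2=\rho+1$, and put $h=1/\rho$ and $R=1+\rho$. Then $c=1+\frac{R}{2(R-1)^2}$, and
$$1-\rho\alpha=\rho-h,\qquad \alpha\le\beta=\tfrac{h(1+h)}2\le h\le1,\qquad 1-h\le\rho-1. \tag{1}$$

We say that $c$ is in the *low range* if $\beta^2<\gamma$, that is, if $c<\frac{1+\sqrt5}2$. Otherwise it is in the *high range*. In the low range $\alpha<\frac14$ and $\rho>\frac43$, so
$$2\alpha\le\beta,\qquad\rho\alpha\le\rho-1. \tag{2}$$

Put $x_1=\beta/c$ and $x_2=3\alpha/\beta$. On $[0,1]$ define
$$F_0(x)=\gamma(1-x),\qquad F_k(x)=\gamma-k\alpha-\beta(x-x_k)^+\quad(k=1,2).$$
Note that $F_2(x)=\min\{\gamma-2\alpha,\ \beta(1-x)\}$. The algorithm uses two functions $F$ and $G$.

- In the low range, $F=G=\max\{F_0,F_1,F_2\}$.
- In the high range, $F(x)=\min\{\gamma,\beta(1-x)\}$ and $G(x)=F(x)+(\alpha-x)^+$.

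### 3.2 The Trusting Phase

A server is *active* from a request with prediction *within* until its next request. A misprediction is *detected* when a short request arises at an inactive server, or when an active server goes a full time unit without a request. The trusting phase lasts until the first detection. During it, short requests arise only at active servers and long requests only at inactive ones.

A *session* starts with a long request or $r_0$, and ends at the first prediction *beyond* at that server. It may have length zero. When a session ends, its server gets a *grace period* of length $\alpha$.

The *leader* is an active server if there is one, and otherwise the server of the latest request. The *idle time* $w$ of a long request is $0$ if some server is active when it arrives. Otherwise $w$ is the time since the previous request in the system.

The algorithm is in one of the modes $\mathsf{Plain}(m)$, $\mathsf{Guard}(m,v)$, $\mathsf{Released}(m,v)$ and $\mathsf{Free}$, where $m\in[0,1]$ and $v\ge0$. It starts in $\mathsf{Plain}(1)$. We abbreviate
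$$x=1-m,\qquad y=(x-v)^+ .$$
In $\mathsf{Guard}$ and $\mathsf{Released}$, the leader is denoted by $b$ and the previous leader by $s$. The *anchor* is $s$ in $\mathsf{Guard}$, and the leader in every other mode.

**Algorithm 1 (trusting phase).**

- Keep copies exactly at the anchor, the active servers and the servers in a grace period. Transfer only to serve a request.
- While exactly one server is active, increase $m$ at rate $1$, up to $1$.
- Change from $\mathsf{Guard}(m,v)$ to $\mathsf{Released}(m,v)$ as soon as $G(y)\le F(x)+\alpha$. This may happen immediately, and it happens at the latest when $m=1$.
- When a long request arises at server $j$ at time $t$, apply the first matching rule below before processing its prediction. The last column is used only in the analysis.

| Rule | Condition | New mode | Time marked |
|---|---|---|---|
| R1 | $\mathsf{Free}$, or $j$ is the anchor | $\mathsf{Plain}(0)$ | $[(t-1)^+,t]$ |
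| R2 | $\mathsf{Guard}$ and $w\ge1$ | $\mathsf{Plain}(1)$ | $[t-1,t]$ |
| R3 | $\mathsf{Guard}$ and $w<1$ | $\mathsf{Free}$ | none |
| R4 | $w>\alpha$ and $w\ge x$ | $\mathsf{Guard}(x,w-x)$ | $[t-x,t]$ |
| R5 | otherwise | $\mathsf{Plain}(w)$ | $[t-w,t]$, and from $\mathsf{Released}$ also $V\cap[t-1,t]$ |

Rule R4 sets $s$ to the old leader and $b$ to $j$. It also sets $a=t-w$, the time of the latest request at $s$, and $V=(a,a+v)$ with the new value of $v$.

A state of $\mathsf{Guard}$ or $\mathsf{Released}$ is *late* if $c$ is in the low range and $m+v>2\alpha$. Three exceptions apply in late states only.

- **E1.** If the session of $b$ ends in $\mathsf{Guard}$, then $b$ gets no grace period.
- **E2.** If R3 or R5 is applied while $b$ is inactive, the rest of its grace period is cancelled.
- **E3.** If R3 or R5 is applied while $b$ is active, the next session to end gets a *conditional* grace period, which is cut off as soon as no server is active.

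We put $\kappa=0$ in a late state and $\kappa=\alpha$ otherwise.

### 3.3 The Fallback Phase

Let $\tau$ be the time of the first detection. From $\tau$ on, every existing or new copy expires $h$ time units after the latest request at its server. Expired copies are dropped, except that the last copy in the system is kept until the next request has been served. A request at time $\tau$ belongs to this phase.

There is one adjustment. If the mode at $\tau$ is $\mathsf{Guard}$, the copy at $s$ expires at time $a+v+h$, unless $s$ is requested earlier.

## 4 Preliminaries for Analysis

### 4.1 A Lower Bound on the Optimal Cost

Let $B$ be the number of long requests plus the total length of all gaps of length at most $1$. Call $Z\subseteq[0,T]$ *admissible* if every gap, of length $g$, contains at least $\hat g$ time units of $Z$. Put $U=T-|Z|$.

**Proposition 1.** *If $Z$ is admissible, then $\mathrm{OPT}\ge B+U$. Hence, for every $C\ge1$,*
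$$C\cdot\mathrm{OPT}-\mathrm{ALG}\ \ge\ CB+(C-1)U-X-|Z|. \tag{3}$$

*Proof.* Consider any strategy. In each gap, the server either receives a transfer, or keeps its copy and pays at least $\hat g$ for storage during $Z$. The first request at each server other than $s_1$ needs a further transfer. Storage outside $Z$ costs at least $U$. These costs are disjoint. Finally, $\mathrm{ALG}=U+|Z|+X$. ∎

### 4.2 Properties of the Threshold Functions

Define $K(m)=F(1-m)+\beta-m$. The next two lemmas are proved in the appendix.

**Lemma 1.**

(a) *$F$ is nonincreasing and $\beta$-Lipschitz, $F(0)=\gamma$, and $\gamma(1-x)\le F(x)\le\beta(1-x)$.*

(b) *$K(m)\ge\max\{F(m),\beta-m\}$, and $K$ decreases at rate at least $\gamma$.*

(c) *$G$ is nonincreasing and $1$-Lipschitz.*

(d) *In the low range, $F(x)=\gamma(1-x)$ on $[0,\alpha]$.*

**Lemma 2.** *If $G(y)>F(x)+\alpha$, then $x>\alpha$ and $K(m)+\beta v\ge\gamma+\kappa$. In the low range, also $v>\alpha$.*

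Lemma 2 will show that whenever the algorithm cannot afford to release the old copy, it can afford to lose the new one.

## 5 Accounting Approach for Analysis

### 5.1 Marked Time

During the trusting phase we mark all times at which some server is active, together with the times listed in Algorithm 1. Marks made at time $t$ always lie in $[t-1,t]$.

The *open gap* of a server is the interval since its latest request. A server is *settled* if its open gap contains at least one unit of marked time, or if it has had no request. Let $e$ be the current time if some server is active, and the time of the latest request otherwise.

**Proposition 2.** *The following hold throughout the trusting phase.*

(i) *In $\mathsf{Plain}(m)$, the open gap of every unsettled server is marked up to $e$. For an unsettled server other than the leader, it contains at least $m$ marked time. If two servers are active, then $m=0$.*

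(ii) *In $\mathsf{Guard}$ and $\mathsf{Released}$, all servers other than $s$ and $b$ are settled, and only $b$ can be active. The interval $V$ is unmarked, $[a+v,e]$ is marked, and $m=\min\{1,e-a-v\}$.*

(iii) *Every completed gap, of length $g$, contains at least $\hat g$ marked time.*

*Proof.* The claims hold initially. Active time is marked, so the passage of time and short requests preserve them. Consider a long request at $j$.

After the marking of R1 or R2, every open gap is entirely marked or contains a marked unit. Under R2, all servers other than $j$ are settled.

Under R3 we have $j\ne s$. Also $j\ne b$, since a long request at $b$ has $w>1$. So $j$ is settled.

R4 adds $x$ marked time to every open gap, which settles every server except possibly the old leader. The server $j$ is not the old leader, since R1 did not apply.

After the marking of R5, every open gap is entirely marked or contains a marked unit, by (i) or (ii). Every open gap also contains $[t-w,t]$. ∎

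### 5.2 Allocation of Online Cost

We keep an account for the right side of (3) with $C=c$.

- It receives $c$ for each long request, and $c$ per unit time for each active server.
- It may receive $\beta v$ for an interval $V$ that can no longer be marked.
- It pays for transfers, for marked time, and for all copies other than the anchor's.

Thus a long request brings at least $\beta$ after paying for its transfer.

Grace periods are paid for at long requests. Outside $\mathsf{Guard}$ the payment is $(\alpha-w)^+$. If no server is active, this covers the rest of the old leader's grace period, which has been free so far. Otherwise $w=0$, and it covers one more session that will end while another server is active.

In $\mathsf{Guard}$ the grace period of $b$ is not free. We pay at the long request that ends this mode: $\alpha$ under R1, and $\kappa$ under R2 or R3. If $b$ is still active, this payment covers the next session to end instead.

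No grace payment is made under E2 or E3. A conditional grace period is paid for as it runs.

**Proposition 3.** *During the trusting phase the balance is at least*

- *$F(m)$ in $\mathsf{Plain}$;*
- *$K(m)$ in $\mathsf{Guard}$;*
- *$\max\{K(m),\ x-\beta+G(y)\}$ in $\mathsf{Released}$;*
- *$0$ in $\mathsf{Free}$.*

*Proof.* The initial balance is $0=F(1)$. By Lemma 1, all four bounds are nonnegative and nonincreasing in $m$.

**Passage of time.** If no server is active, the balance does not change. Suppose $k\ge1$ servers are active. Outside $\mathsf{Guard}$, the account earns $ck$ per unit time and pays $k$, apart from a conditional grace period. In $\mathsf{Guard}$ it loses $2-c=\gamma$ per unit time, and $K(m)$ falls at least as fast.

A conditional grace period running in $\mathsf{Plain}$ costs one more per unit time. We have $m=0$ when it starts or when it is carried over from $\mathsf{Free}$, so $m\le\alpha$ while it runs. For $k\ge2$ we have $ck\ge k+1$. For $k=1$ the loss rate is $\gamma$, which is the rate of decrease of $F$ by Lemma 1(d).

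**Release.** If $G(y)\le F(x)+\alpha$, then $K(m)=F(x)+x-\gamma\ge x-\beta+G(y)$.

**R1 outside $\mathsf{Free}$.** No transfer is needed, so at least $c-1-\alpha=\gamma=F(0)$ remains.

**R2.** The interval $V$ can no longer be marked. By Lemma 2, at least $K(m)+\beta v+\beta-\kappa-1\ge0=F(1)$ remains.

**R3 and the following $\mathsf{Free}$ mode.** Let $m,v,e,\kappa$ keep their values from just before R3. After R3 the balance is at least $K(m)+\beta-\kappa$. The time in $\mathsf{Free}$ during which some server is active is an initial stretch, of length $d\ge0$. A conditional grace period costs some $d'\le\min\{d,\alpha\}$ in this mode, and $d'=0$ unless the state was late. Since $\kappa+d'\le\alpha\le\beta$, the balance stays nonnegative.

Let the next long request arise at time $t'$, with idle time $w'$. The balance held just after R3 suffices to mark $[(t'-1)^+,t']$:

- If $t'-1<a+v$, this interval contains the marked interval $[e-m,e]$, and $K(m)+\beta-\kappa\ge2\beta-\alpha-m=1-m$.
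- Otherwise $V$ can no longer be marked, and $K(m)+\beta v+\beta-\kappa\ge1$ by Lemma 2.

If $w'\ge\alpha$, no grace payment is due, and $d'\le\alpha$. If $w'<\alpha$, a further $\min\{d,1-\alpha\}\ge d'$ of the interval was already marked as active time, which refunds $d'$. In both cases the new request leaves at least $\beta-\alpha=F(0)$.

**R4.** The old balance is at least $F(m)$, and no grace payment is due. What remains is at least $F(m)+\beta-x=K(x)$.

**R5 from $\mathsf{Plain}$.** The marking costs $w$. If $w\le\alpha$, the request alone leaves
$$\beta-w-(\alpha-w)=\gamma\ge F(w). \tag{4}$$
Otherwise $\alpha<w<x$, and at least $F(m)+\beta-w\ge K(w)\ge F(w)$ remains.

**R5 from $\mathsf{Released}$.** The marking costs $w+\min\{v,(x-w)^+\}$. If $w>x$, then $w\le\alpha$ and (4) applies. Otherwise the marking costs $x-(y-w)^+$. Before the grace payment, the balance is then at least
$$G(y)+(y-w)^+\ge G(w).$$
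This suffices in the high range. It also suffices in the low range if $w\ge\alpha$ or the state is late. In the remaining case $m+v\le2\alpha\le\beta$, so the old balance is at least $K(m)\ge\beta-m\ge v$. It pays for the marks in $V$, and (4) applies. ∎

## 6 Robustness Analysis

We show that the algorithm is $R$-robust. Every wrong prediction is eventually detected. Inputs without a detection are covered by Section 7, since $c\le R$. So assume $\tau<\infty$.

Let $q$ be the time of the last request before $\tau$ after which the mode is $\mathsf{Guard}$ or $\mathsf{Released}$. This request is at $b$. The symbols $s,b,a,m,v,x$ now refer to time $q$. If there is no such request, put $q=0$ and $b=s_1$; in that case there is no server $s$.

We keep the marks made up to $q$, discard the later ones, and complete the set $Z$ differently. Let $J$ be the set of servers requested at or after $q$, and let $f$ be the server of the final request.

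**Charging the time after $q$.** Call a copy *regular* if its server is active or in a grace period before $\tau$, or if it is unexpired in the fallback phase. In $\mathsf{Guard}$, also call the copy at $s$ regular while $b$ has a copy. A copy that is not regular is the only copy in the system. We charge three kinds of time sets.

1. For each gap starting at or after $q$, we charge and mark its first $\hat g$ time units.
2. For each $j\in J$, we charge a *tail* of length $\ell_j$ after its last request. Normally $\ell_j=h$. If that request is at a time $p<\tau$ and $j$ is active at $\tau$, then $\ell_j=\max\{h,\tau-p\}\le1$.
3. Consider the open gap of $s$ at time $q$. Let $\theta$ be the amount of time after $q$, within this gap, during which $s$ has a regular copy. This time lies in $[q,q+x]$, because $\mathsf{Guard}$ ends by the time $m=1$, a grace period in $\mathsf{Guard}$ has length $\alpha<x$, and $a+v+h\le q+x$. If the gap is never completed, we charge this time. Otherwise we charge and mark a subset of the gap that contains this time, has measure $\hat g-m$, and is disjoint from $(q-m,q)$.

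The resulting set $Z$ is admissible by Proposition 2. Every regular copy after $q$ is covered by a charged set of its own server. So at each time in $(q,T)$, the number of surplus copies plus the indicator of $Z$ is at most the number of charged sets containing that time. After $T$ nothing is marked, and the same inequality holds even without the tail of $f$. New marks before $q$ belong to the set in item 3. They lie after $a$, so they do not affect earlier credits for unmarked time.

**Contributions to (3).** Take $C=R$. The right side of (3) is at least the sum of the following terms.

- Each server in $J\setminus\{s,b\}$ is settled at $q$. Its next request is long and contributes at least $R-1=\rho$.
- Each gap starting at or after $q$ contributes $\rho\hat g-\chi$. Here $\chi=1$ if it ends with a transfer, and $\chi=0$ otherwise.
- Each $j\in J\setminus\{f\}$ contributes $-\ell_j$.
- If $s$ exists, the history up to $q$ and the open gap of $s$ together contribute an amount $S$.

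If $s$ exists, there has been a long request by time $q$. By Proposition 3, the history contributes at least
$$P=K(m)+R-c\ \ge\ \rho-\min\{m,\beta\}.$$
If the open gap of $s$ is never completed, then $V$ stays unmarked, and
$$S\ge P-\theta+\rho v\ge\rho-1. \tag{5}$$
If it is completed, with length $g$ and transfer indicator $\chi$, then $g>\alpha$ by R4, and
$$S\ge P+R\hat g-(\hat g-m)-\chi\ge\rho+\rho\hat g-\chi. \tag{6}$$

A gap starting at or after $q$ is *bad* if its contribution is negative, that is, if $g<h$ and $\chi=1$. A bad gap starts before $\tau$ and ends at or after $\tau$, and its server has no copy when $\tau$ is reached. So each server has at most one. If $g\ge\alpha$, its loss is at most $1-\rho\alpha=\rho-h$.

A bad gap shorter than $\alpha$ requires one of E1–E3. By the choice of $q$, there is at most one such gap, and it loses at most $\rho\alpha$ more.

Let $L_j$ be $\ell_j$ plus the loss of the bad gap of $j$, if it has one. A server with a bad gap has $\ell_j=h$. Hence $L_j\le\rho$, apart from the single possible excess of $\rho\alpha$. We now show that the positive terms cover $\sum_{j\in J}L_j-\ell_f$.

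**Case A: The mode at $\tau$ is not $\mathsf{Guard}$.** Let $o\in J$ be the leader when $\tau$ is reached. It has a copy, so $L_o=\ell_o$.

If there is a bad gap shorter than $\alpha$, put $\xi=\rho\alpha$. In that case no server was active at some moment within $\alpha$ before $\tau$, so $\ell_o=h$. If there is no such gap, put $\xi=\ell_o-h$. By (1) and (2), $\xi\le\rho-1$. Since $\ell_f\ge h$,
$$\sum_{j\in J}L_j-\ell_f\le(|J|-1)\rho+\xi. \tag{7}$$

*A1: $s$ exists and is never requested again.* The servers in $J\setminus\{b\}$ contribute $(|J|-1)\rho$, and $S\ge\xi$ by (5).

*A2: the next request at $s$ is long.* The servers in $J\setminus\{s,b\}$ contribute $(|J|-2)\rho$, and $S\ge2\rho-1\ge\rho+\xi$ by (6).

*A3: the next request at $s$ is short.* It arises at or after $\tau$, so $s\ne o$ and $L_s=h$. This improves (7) by $\rho-h$, so it suffices to show $S-h\ge\xi$. By (1) and (6),
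$$S-h\ge\rho(g-\alpha)\ge0.$$
If there is a bad gap shorter than $\alpha$, a late state occurred, so $g\ge\tau-a>2\alpha$. If $\ell_o>h$, then $g\ge\ell_o$, and $\alpha\le h$. In both cases $\rho(g-\alpha)\ge\xi$.

*A4: $s$ does not exist.* The servers in $J\setminus\{b\}$ contribute $(|J|-1)\rho$, and E1–E3 never applied. It remains to cover $\xi=\ell_o-h$ when it is positive.

If $f=o$, the term $\xi$ in (7) is unnecessary. If some $j\in J\setminus\{o\}$ has no bad gap, then $L_j\le1\le\rho-\xi$, and we are done. So assume that $f\ne o$ and that every server in $J\setminus\{o\}$ has a bad gap. Then $T\ge\tau$.

Consider $I=(\tau-\ell_o,\tau-h)$, which has length $\xi$. Suppose a gap meeting $I$ ends with a transfer. It is not a gap of $o$, and it precedes the bad gap of its server. So it ends before $\tau$, with a long request, and contributes $\rho-1\ge\xi$. If there is no such gap, each point of $I$ is either unmarked or charged to a gap with $\chi=0$. These points contribute at least $\rho\xi$ to (3).

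**Case B: The mode at $\tau$ is $\mathsf{Guard}$.** There is no request in $(q,\tau)$, so only $b$ can have a bad gap. Each server in $J\setminus\{s,b\}$ contributes $\rho\ge h=L_j$.

Put $\xi=\rho\alpha$ if E1 was applied at time $q$, and $\xi=0$ otherwise. By Lemma 2 and (2), $\xi\le\min\{\rho v,\rho-1\}$. Also
$$L_b-\ell_f\le\rho-h+\xi .$$

Suppose $s$ is requested again. Then $L_s=h$, and we need $S\ge\rho+\xi$. If $\chi=0$, this follows from (6) and $\hat g\ge\alpha$. If $\chi=1$, then $g\ge v+h$ by Section 3.3. So $\rho\hat g-1\ge\min\{\rho v,\rho-1\}\ge\xi$, and (6) again suffices.

Suppose $s$ is never requested again. We need $S\ge L_b-\ell_f$, and we use (5).

- If $\theta\le(h-m)^+$, then $S\ge\rho-h+\rho v$, because $P\ge\rho-\min\{m,h\}$.
- If $b$ is active at $\tau$, it has no bad gap, and $L_b-\ell_f\le1-h\le\rho-1\le S$.
- Otherwise $b$ received a grace period at time $q$. So the state is not late, $\xi=0$ and $\theta\le h$. Lemma 2 gives $P+\rho v\ge\rho$, and hence $S\ge\rho-h$.

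In all cases the right side of (3) is nonnegative, so $\mathrm{ALG}\le R\cdot\mathrm{OPT}$.

## 7 Consistency Analysis

Suppose all predictions are correct. The trusting phase never ends, and the marked set $Z$ is admissible by Proposition 2. The total active time equals the total length of the gaps of length at most $1$. So the account receives at most $cB+\beta U$.

After the final request, the account has paid all of $X+|Z|$, except for the grace period of $b$ if the mode is $\mathsf{Guard}$. In that case $V$ is never marked, and Lemma 2 shows that at least $K(m)+\beta v-\kappa\ge0$ remains after paying for it. In the other modes the balance is nonnegative by Proposition 3. By (3), $\mathrm{ALG}\le c\cdot\mathrm{OPT}$.

The function $R/(R-1)^2$ is decreasing for $R>1$. Letting $c$ range over $[c^*,2]$ therefore proves the "if" part of Theorem 1.

## 8 Impact of Mispredictions

The trade-off comes from a loss that each server suffers at most once. It disappears if this loss may be absorbed in an additive term.

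**Proposition 4.** *Run Algorithm 1 with $c=c^*$, and use $h=1$ in the fallback phase. This algorithm is $c^*$-consistent and satisfies $\mathrm{ALG}\le2\,\mathrm{OPT}+2n$ on every input.*

*Proof.* Consistency does not depend on the fallback phase. Repeat the charging of Section 6 with $R=2$ and $\rho=h=1$. Inequalities (5) and (6) still hold and give $S\ge0$. Each server has a tail of length at most $1$ and at most one bad gap, whose loss is at most $1$. So the right side of (3) is at least $-2n$. ∎

## 9 Lower Bound of Consistency

**Proposition 5.** *No deterministic algorithm has consistency below $c^*$. This holds even if an additive constant is allowed and all costs after $T$ are ignored.*

The adversary requests only $s_1$ and $s_2$. We describe it on a nominal clock. Before each request it inserts an uncounted pause of length $\epsilon$. This makes request times distinct and makes a gap of nominal length $1$ longer than $1$. It adds at most $2\epsilon$ per request to the offline cost.

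One of the two servers is *broken* if it has been without a copy at some moment since its latest request. Initially $s_2$ is broken. A request at a broken server forces a transfer into it since its previous request. We therefore count the following online costs: $1$ for each such request, $2$ per unit time while neither server is broken, and $1$ per unit time otherwise.

After a request, let $b$ be its server and $s$ the other server. The adversary maintains two offline strategies. One has cost $W$ and ends with a copy at $b$. The other has cost at most $W+m$ and ends with copies at both servers. Initially $W=0$ and the *offset* $m$ is $1$. If the next request comes $u$ time units later, the following updates are valid:
$$
\begin{aligned}
&\text{request at } b: && W'=W+u, && m'=m+u\ \text{ or }\ m'=1;\\
&\text{request at } s: && W'=W+u+m, && m'=u\ \text{ or }\ m'=1-m.
\end{aligned}\tag{8}
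$$
In each line, the first choice keeps both copies and the second uses a transfer.

Let $A$ be a lower bound on the time since the latest request at $s$. A position $(m,A)$ is *standard* if all pending predictions are *beyond*, $m\le1$ and $A\ge m$. Giving $r_0$ the prediction *beyond* makes the initial position standard.

Use the parameters and the function $F$ of Section 3.1 with $c=c^*$, and put $x_0=0$. Then, for $k=1,2$,
$$cx_k=\beta x_{k-1}+\beta+(k-1)\alpha,\qquad F(x_{k-1})\ge\gamma-(k-1)\alpha. \tag{9}$$
For $k=2$, the identity is equivalent to $2c^3+c^2-7c+1=0$.

The *gain* of a sequence of steps is $c$ times the increase in $W$, minus the online cost counted. If the steps end in a standard position with offset $m'$, their *score* is the gain minus $F(m')$.

**Lemma 3.** *In a standard position $(m,A)$, put $w=(1-A)^+$ and*
$$H(m,A)=cm-1+\beta w-F(w).$$
*With one long request, the adversary can reach a standard position with score at most $\max\{-\gamma,H(m,A)\}$. If $s$ is already broken, it can achieve score at most $H(m,A)$.*

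*Proof.* Let $u$ be the time until a server is broken if no request arrives, with ties resolved in favour of $s$. If $u\ge1$ or $b$ breaks first, request $b$ after time $1$ and take $m'=1$. The score is at most $c-2=-\gamma$.

Otherwise request $s$ after time $u'=\max\{u,w\}$, and take $m'=\min\{u',1-m\}$ and $A'=u'$. The gain is at most $cm-1+\beta u'-u$. If $u\le w$, then $m'=w$, and the score is at most $H(m,A)$. If $u>w$, Lemma 1(a) bounds the score by
$$cm-1-\gamma u-F(u)\le cm-1-\gamma\le H(m,A).$$
In every case the new prediction is *beyond*. ∎

**Lemma 4.** *From a standard position with offset $x$, the adversary can reach a standard position with score at most $-F(x)$. It uses at most three requests, at least one of them long, and contradicts no prediction.*

*Proof.* Define $u$ as in Lemma 3. If $u\ge1$ or $b$ breaks first, the same request as there has score at most $-\gamma\le-F(x)$.

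Otherwise choose $v\ge0$ as specified below, and request $s$ after time $\max\{u,1-x+v\}$. This request is long. Its gain is at most
$$cx-1+\beta(1-x+v)=x-\gamma+\beta v. \tag{10}$$
The servers exchange names, and the new position is $(1-x,\ 1-x+v)$.

**Case 1: $F_0(x)>\max\{F_1(x),F_2(x)\}$.** Since $F_0(x)\le\beta(1-x)$, we have $F_0(x)>\gamma-2\alpha$. Thus $x<2\alpha/\gamma<0.45<1-x_2$, and so $F(1-x)=\beta x$. Take $v=0$ and predict *beyond*. The score is at most $x-\gamma-\beta x=-F(x)$.

**Case 2: $F(x)=F_k(x)$ for some $k\in\{1,2\}$.** Then $x\ge x_{k-1}$, because $F_1>F_2$ on $[0,x_1]$. Put
$$z=\min\{x,x_k\},\qquad v=z-x_{k-1},\qquad d=x-z<1 .$$
If $d=0$, predict *beyond* and put $\delta=0$. Otherwise predict *within*, and request $b$ again with prediction *beyond*. Make this second request after time $d$ or as soon as a server is broken, whichever is earlier. Let $\delta\le d$ be the time waited.

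This step gains at most $-\gamma\delta$. It leads to the standard position $(1-x+\delta,\ 1-x+v+\delta)$, whose value of $H$ is
$$H_\delta=c(1-x+\delta)-1+\beta(x_{k-1}+d-\delta)-F(x_{k-1}+d-\delta).$$
Since $F$ is $\beta$-Lipschitz, $H_\delta-\gamma\delta$ is nondecreasing in $\delta$. By (9), $H_d\le c(x_k-z)-\gamma$.

We claim that the score, excluding (10), can be made at most
$$c(x_k-z)-\gamma-\gamma d. \tag{11}$$
If $\delta=d$ or $s$ is broken, this follows by applying Lemma 3. Otherwise $b$ was broken at the second request. That step then gained at most $-1\le-\gamma-\gamma d$, and the adversary stops there.

By (9), the sum of (10) and (11) is $\beta d-\gamma+k\alpha=-F_k(x)$. ∎

*Proof of Proposition 5.* Apply Lemma 4 $N$ times. All predictions are correct. The values of $F$ telescope, so the total gain is at most $\gamma$. Hence
$$\mathrm{ALG}\ge c^*W-\gamma\ge c^*(\mathrm{OPT}-6N\epsilon)-\gamma .$$
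There are at least $N$ long requests, so $\mathrm{OPT}\ge N$ by Proposition 1. Take $\epsilon=1/N$ and let $N\to\infty$. ∎

## 10 Lower Bound of the Trade-off

**Proposition 6.** *If a deterministic algorithm is $c$-consistent and $R$-robust, then $R\ge2$ and $c\ge1+\frac{R}{2(R-1)^2}$.*

*Proof.* We may assume $R>1$. Put $\rho=R-1$ and $h=1/\rho$. We use the strategies of (8), always with the first choice of $m'$, and now include the pauses in $W$ and $m$. Constants in $O(\epsilon)$ depend only on $R$.

After a request, let $\mathrm{ON}$ be the online cost so far, and put
$$D=RW-\mathrm{ON}+m.$$
Let $u$ be the time until a server is broken if no request arrives. The sequence could end now, so robustness gives $\mathrm{ON}+u\le RW$. Equivalently,
$$0\le u+m\le D. \tag{12}$$

A *chasing step* requests the broken server after time $u+\epsilon$. It costs the algorithm at least $2u+1$. For either server, (8) and (12) give
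$$D'\le D+\rho(u+m)-1+O(\epsilon)\le RD-1+O(\epsilon). \tag{13}$$
Thus $D'-h\le R(D-h)+O(\epsilon)$. Chasing can continue indefinitely, and $D$ must stay nonnegative. Hence $D\ge h-O(\epsilon)$ in every position.

Now let $r_1$ arise at $s_2$ at time $\epsilon$, with prediction *beyond* for both $r_0$ and $r_1$. Here we may take $W=1+\epsilon$ and $m=0$, so $D\le\rho+O(\epsilon)$. Letting $\epsilon\to0$ gives $\rho\ge h$, that is, $R\ge2$.

Let $u$ refer to this position. After one chasing step, $D'\le\rho(1+u)-1+O(\epsilon)$. Therefore
$$1+u\ge h(1+h)-O(\epsilon)=R/\rho^2-O(\epsilon).$$

The adversary could instead request the broken server after time $u'+\epsilon$, where $u'=\max\{u,1\}$, predict *beyond*, and stop. All predictions are then correct, $\mathrm{ALG}\ge2+u+u'$, and $\mathrm{OPT}\le1+u'+2\epsilon$. So
$$c\ge\min\Big\{2,\ 1+\frac{1+u}2\Big\}-O(\epsilon).$$
Since $R/\rho^2\le2$, the claim follows as $\epsilon\to0$. ∎

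Propositions 5 and 6 complete the proof of Theorem 1.

Zuo, Tang and Lee observe that abandoning predictions after one error wastes the later correct ones. On the curved part of the trade-off, no algorithm can be sure to benefit from them. This is similar to the brittleness studied in [12].

**Proposition 7.** *Let a deterministic algorithm be $R$-robust and $\big(1+\frac R{2(R-1)^2}\big)$-consistent, with $R>2$. There are inputs with at most four wrong predictions and arbitrarily large $\mathrm{OPT}$ on which $\mathrm{ALG}\ge R\cdot\mathrm{OPT}-1$.*

*Proof.* In the preceding proof, consistency forces $1+u\le R/\rho^2+O(\epsilon)$. So $D\le h+O(\epsilon)$ after the first chasing step. Perform $N$ chasing steps, all with prediction *within*. For $\epsilon$ small enough in terms of $N$, (13) keeps $D\le\frac{1+h}2<1$ from the first step on.

The offset $m$ is the time since the latest request at $s$, up to $\epsilon$. By (12), every gap completed after the first step is therefore shorter than $1$. Only the two initial predictions and the last prediction at each server can be wrong. Finally, $\mathrm{ALG}\ge RW-D\ge R\cdot\mathrm{OPT}-1$, and $\mathrm{OPT}\ge\mathrm{ALG}/R\ge N/R$. ∎

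## 11 Concluding Remarks

Theorem 1 settles the deterministic trade-off, and shows that two servers are already as hard as any larger number.

The upper bounds and the lower bound $c^*$ remain valid if all costs after the final request are ignored. So the optimal consistency is $c^*$ under that convention too. Propositions 6 and 7 do use the charge for surplus copies after $T$, and we have not determined the full trade-off without it. Randomized algorithms and servers with distinct storage rates also remain open.

## Appendix A. Proof of Lemma 1

(a) In both ranges $F$ is continuous and piecewise linear, with slopes in $[-\beta,0]$, and $F(0)=\gamma$. The inequality $F\ge F_0$ is immediate. In the high range $F(1)=0$. In the low range $F_0(1)=0$ and $F_2(1)\le0$. Also $F_1(1)=2-3\beta-\beta/c<0$, because $\beta>0.549$. So $F(1)=0$ here too, and the slope bound gives $F(x)\le\beta(1-x)$.

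(b) By (a), $K(m)\ge\gamma m+\beta-m=\beta(1-m)$, which is at least both $F(m)$ and $\beta-m$. The slope of $K$ is at most $\beta-1=-\gamma$.

(c) In the low range $G=F$. In the high range $F$ is constant on $[0,\alpha/\beta]\supseteq[0,\alpha]$, so the slopes of $G$ are $-1$, $0$ and $-\beta$.

(d) For $x\le\alpha$ we have $F_0(x)\ge\gamma-\alpha\ge\max\{F_1(x),F_2(x)\}$. ∎

## Appendix B. Proof of Lemma 2

Since $v\ge x-y$,
$$K(m)+\beta v\ge Q-\gamma,\qquad\text{where } Q=F(x)+cx-\beta y. \tag{14}$$

**High range.** We have $G\le\gamma+\alpha$, so the hypothesis gives $F(x)<\gamma$. Thus $F(x)=\beta(1-x)$ and $x>\alpha/\beta\ge\alpha$.

The function $G(y)+\beta^2y$ is largest at $y=0$ or $y=\alpha/\beta$. Its values there are $\gamma+\alpha$ and $\gamma+\alpha\beta$, both at most $\beta^2+\alpha$. Hence
$$\beta(1-x)<G(y)-\alpha\le\beta^2(1-y),$$
so $x-\beta y>\gamma$. Therefore $Q=\beta+x-\beta y>1$, and (14) gives $K(m)+\beta v\ge\beta=\gamma+\alpha$.

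**Low range.** The hypothesis gives
$$\alpha<F(y)-F(x)\le\beta(x-y)=\beta\min\{x,v\}.$$
So $x>\alpha$ and $v\ge\beta v>\alpha$.

If the state is not late, then $m\le2\alpha-v\le(2\beta-1)v\le\beta v$. By Lemma 1(b), $K(m)+\beta v\ge\beta=\gamma+\alpha$. For late states it suffices, by (14), to prove $Q\ge2\gamma$.

*Case 1: $F(y)=F_0(y)$.* Then $F_1(x)\le F(x)<\gamma-\alpha-\gamma y$, so $x>x_1+\gamma y/\beta$. Using $cx_1=\beta$ and $\gamma>\beta^2$,
$$Q\ge F_1(x)+cx-\beta y=\gamma-\alpha+\beta x_1+x-\beta y\ge\gamma-\alpha+\beta=2\gamma .$$

*Case 2: $F(y)=F_k(y)$ with $k\in\{1,2\}$.* Then $F_2(x)\le F(x)<\gamma-2\alpha$, which forces $F(x)=\beta(1-x)$. The function $F_k(y)+\beta^2y$ is at most its value at $y=x_k$. We claim that this value satisfies
$$\gamma-k\alpha+\beta^2x_k\le\beta^2+c\alpha. \tag{15}$$

For $k=1$, the right side minus the left side is $(2c^3+c^2-7c+1)/c$. This is nonnegative, since $c\ge c^*$ and the cubic is increasing on $[\frac32,2]$.

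For $k=2$, (15) reads $\gamma-\beta^2\le\alpha(2-\alpha)$. Since $\beta>0.549$, the left side is below $0.15$ and the right side is above $0.18$.

By (15),
$$\beta(1-x)<F_k(y)-\alpha\le\beta^2+\beta\alpha-\beta^2y .$$
So $x-\beta y>\gamma-\alpha$, and $Q=\beta+x-\beta y>2\gamma$. ∎
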